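\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\overline{\mathcal{W}}}
\newcommand{\QM}{\widetilde{\mathcal{M}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Relations among rank and crank moments for overpartitions]{All linear relations among the rank and crank moments for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

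\subjclass[2020]{Primary: 11F11, 11P82; Secondary: 05A19, 11F37}

\begin{document}

\begin{abstract}
Bringmann, Lovejoy, and Osburn placed the crank moments for overpartitions, and
certain combinations of the rank moments, in spaces of quasimodular forms, and they
computed exact relations up to order $8$. We prove that in every weight the crank
moments, the cusp forms, and their derivatives give a basis of these spaces. This
yields an exact relation of each even order, whose cuspidal term vanishes only in
orders $4$ and $6$. We also extend the modularity to the $M_d$-rank for every $d$,
and we determine all linear relations with polynomial coefficients among the
moments of all the $M_d$-ranks and all the residual cranks.
\end{abstract}

\maketitle

\section{Introduction}

The $k$th moment of a partition statistic is the sum of its $k$th powers over the
partitions of $n$. Atkin and Garvan \cite{AG} studied the moments of Dyson's rank
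and of the Andrews--Garvan crank by means of quasimodular forms. In small weights
they had more functions than dimensions, and so they found linear relations between
the moments, with coefficients that are polynomials in $n$. Bringmann, Lovejoy, and
Osburn \cite{BLO} did the same for overpartitions. Counting dimensions gives only
finitely many relations, and it cannot tell whether there are others. Here we treat
all weights and find all the relations for overpartitions.

An \emph{overpartition} is a partition in which one is free to overline the first
part of each size. With $q=e^{2\pi i\tau}$ and
$(a;q)_\infty:=\prod_{n\ge0}(1-aq^n)$, their generating function is
\[
\ov P:=\sum_{n\ge0}\ov p(n)q^n=\frac{(-q;q)_\infty}{(q;q)_\infty}
=\frac{\eta(2\tau)}{\eta(\tau)^2}.
\]
For each $d\ge1$ there is a \emph{$d$th residual crank} \cite{AMS} and an
\emph{$M_d$-rank} \cite{Mo,JS}. We need only their generating functions,
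\begin{align*}
\ov{C[d]}(z;q)&=\sum_{m,n}\ov{M[d]}(m,n)z^mq^n
:=\ov P\,\frac{(q^d;q^d)_\infty^2}{(zq^d;q^d)_\infty(q^d/z;q^d)_\infty},\\
\ov{R[d]}(z;q)&=\sum_{m,n}\ov{N[d]}(m,n)z^mq^n
:=\ov P\Biggl(1+2\sum_{n\ge1}\frac{(1-z)(1-1/z)(-1)^nq^{n^2+dn}}
{(1-zq^{dn})(1-q^{dn}/z)}\Biggr).
\end{align*}
The moments are
\[
\ov{M[d]}_k(n):=\sum_{m\in\Z}m^k\,\ov{M[d]}(m,n),\qquad
\ov{N[d]}_k(n):=\sum_{m\in\Z}m^k\,\ov{N[d]}(m,n),
\]
and we write $\ov{C[d]}_k$ and $\ov{R[d]}_k$ for their generating functions. The
moments vanish for odd $k$ and equal $\ov p(n)$ for $k=0$. The cases $d=1,2$ give
the four statistics of \cite{BLO}, namely two residual cranks, Dyson's rank, and the
$M2$-rank. As in that paper we abbreviate $\ov{M[1]}$ to $\ov M$ and $\ov{M[2]}$ to
$\ov{M2}$, and similarly for $N$, $C$, and $R$.

Let $\delta_q:=q\frac{d}{dq}$. Let $\cM_{2k}(N)$ and $\cS_{2k}(N)$ be the spaces of
modular forms and cusp forms of weight $2k$ on $\Gamma_0(N)$, and let $\cW_k(N)$
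consist of the quasimodular forms on $\Gamma_0(N)$ of weight at most $2k$ with
constant term $0$. The main theorem of \cite{BLO} says that $\ov P\cdot\cW_k(2)$
contains $\delta_q^m\ov C_{2j}$ and $\delta_q^m\ov{C2}_{2j}$ for $j\ge1$ and
$j+m\le k$, and that for each of the two ranks it contains a certain combination of
the moments and their derivatives. Morrill and Simoni\v c \cite{MS} extended the
statement about cranks to all $d$, and raised the question of ranks to go with them.
Jennings-Shaffer and Swisher \cite{JS} proved that $\ov{R[d]}(z;q)$ is mock modular
at torsion points $z$. See also \cite{J} for partitions without repeated odd parts,
and \cite{BM} for recent formulas for the moments of the first two residual cranks.

We first replace quasimodular forms of mixed weight by modular forms of a single
weight, for all the cranks and all the ranks. Put
\[
\sC_d(u):=\frac{\ov{C[d]}(e^u;q)}{2\sinh(u/2)},\qquad
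\sR_d(u):=\frac{\ov{R[d]}(e^u;q)}{2\tanh(u/2)}.
\]
For a series $\phi=\sum_{k\ge0}\phi_k(\tau)u^{2k-1}$ and a constant $\beta$, let
\begin{equation}\label{xi}
\xi_k^\beta(\phi):=\sum_{m=0}^k w_{k,m}\,(\beta\delta_q)^m\phi_{k-m},\qquad
w_{k,m}:=\frac1{m!}\prod_{i=0}^{m-1}\frac1{2k-\frac52-i}.
\end{equation}
These are the modified Taylor coefficients of Eichler and Zagier \cite[\S3]{EZ}.
Define
\[
X_{d,k}:=\xi_k^{1/(2d)}(\sC_d),\qquad Y_{d,k}:=\xi_k^{1/d^2}(\sR_d).
\]
Then $X_{d,0}=Y_{d,0}=\ov P$, and the passage to the moments is triangular:
\begin{equation}\label{tri}
\ov{C[d]}_{2k}\in(2k)!\,X_{d,k}+\sum_{j<k}\Q[\delta_q]X_{d,j},\qquad
\ov{R[d]}_{2k}\in(2k)!\,Y_{d,k}+\sum_{j<k}\Q[\delta_q]Y_{d,j}.
\end{equation}

\begin{theorem}\label{main1}
Let $d\ge1$, and let $N_d$ be $2d^2$, $d^2/2$, or $d^2$ according as $d$ is odd,
$d\equiv2\pmod4$, or $4\mid d$. Then
\begin{itemize}
\item[$(i)$] $X_{d,k}\in\ov P\cdot\cM_{2k}(\lcm(2,d))$ for all $k\ge0$,
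\item[$(ii)$] $Y_{d,k}\in\ov P\cdot\cM_{2k}(N_d)$ for all $k\ge2$.
\end{itemize}
\end{theorem}

Part $(i)$, and part $(ii)$ for $d\le2$, are refinements by standard methods of the
results of \cite{BLO,MS}. Our main results are the next three theorems.

It was checked by machine in \cite{BLO} that the crank moments and their derivatives
form a basis of $\ov P\cdot\cW_k(2)$ for $k=2,3$, and for $k=4$ once a cusp form is
added. At the end of \cite[\S3]{BLO} it is suggested that cusp forms and their
derivatives should make up the deficit for larger $k$. The case $N=2$ of the
following theorem proves this.

\begin{theorem}\label{main2}
Let $k\ge1$ and let $N$ be even. Choose a basis $\mathcal B_j$ of each
$\cS_{2j}(N)$. Then the functions
\[
\delta_q^m\bigl(\ov{C[d]}_{2j}\bigr)\quad(d\mid N),\qquad
\delta_q^m\bigl(\ov Pf\bigr)\quad(f\in\mathcal B_j),
\]
where $m\ge0$, $j\ge1$, and $j+m\le k$, are linearly independent. They form a basis
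of $\ov P\cdot\cW_k(N)$ if and only if $N$ is not divisible by a square larger
than $4$.
\end{theorem}

This leads to an exact relation in every order.

\begin{theorem}\label{main3}
For each $k\ge2$ there are unique polynomials $A_k,U_{k,j},V_{k,j}$ such that
\begin{equation}\label{exact}
\ov N_{2k}(n)=A_k(n)\ov N_2(n)+\sum_{j=1}^k
\Bigl(U_{k,j}(n)\ov M_{2j}(n)+V_{k,j}(n)\ov{M2}_{2j}(n)\Bigr)+E_k(n),
\end{equation}
where $\sum_nE_k(n)q^n\in\sum_{j+m\le k}\delta_q^m\bigl(\ov P\cdot\cS_{2j}(2)\bigr)$.
They have rational coefficients, $U_{k,j}$ and $V_{k,j}$ have degree at most $k-j$,
and $A_k(n)$ is the coefficient of $u^{2k}/(2k)!$ in
$\tanh(u/2)\sin(2u\sqrt n)/(2\sqrt n)$. We have $E_k(n)=O(n^{k-1/4})$, and $E_k$
vanishes identically if and only if $k\le3$.
\end{theorem}

The cases $k=2,3,4$ are computed in \cite[Corollaries 3.1--3.3]{BLO}. Besides
\eqref{exact} there are some elementary relations. One is
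\begin{equation}\label{dyson}
\ov M_2(n)-\ov{M2}_2(n)=n\,\ov p(n),
\end{equation}
which is implicit in \cite[\S4]{BLO}. The others are, for $k\ge1$,
\begin{equation}\label{double}
\ov N_{2k}(n)+\sum_{j=1}^k\binom{2k}{2j}
\Bigl(\ov N_{2j}(n)-4^j\,\ov{N2}_{2j}(n)\Bigr)=4^k\,\ov{M2}_{2k}(n).
\end{equation}
They come from an identity between Lambert series, \eqref{dup} below. We do not
claim that identity as new; modular differences of the $M_d$- and $M_{2d}$-rank
generating functions are treated in \cite[\S8]{JS}. Our last theorem says that the
list is now complete.

\begin{theorem}\label{main4}
The following sequences, where $d,k\ge1$, are linearly independent over $\C[n]$:
\[
\ov p(n),\qquad
\ov{M[d]}_{2k}(n)\ \ \bigl((d,k)\ne(2,1)\bigr),\qquad
\ov{N[d]}_{2k}(n)\ \ \bigl(d\ne2,\ (d,k)\ne(1,2),(1,3)\bigr).
\]
Every linear relation over $\C[n]$ among $\ov p(n)$ and the moments
$\ov{M[d]}_{2k}(n)$ and $\ov{N[d]}_{2k}(n)$ with $d,k\ge1$, valid for all large $n$,
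is a $\C[n]$-linear combination of \eqref{dyson}, the relations \eqref{double}, and
the cases $k=2,3$ of \eqref{exact}.
\end{theorem}

In particular, no moment with $d\ge3$ takes part in any relation of Atkin--Garvan
type, even though Theorem \ref{main1} holds for every $d$.

The idea of the proofs is that the constant terms of $X_{d,k}/\ov P$ and
$Y_{d,k}/\ov P$ at the cusps can be computed explicitly, and that the combinations
which must not vanish are sums of terms of one sign, or have a dominant term.
Section 2 contains the proof of Theorem \ref{main1}. In Section 3 we compute the
constant terms, and in Section 4 we use them to prove Theorem \ref{main2}. In
Section 5 we write down the cusp form attached to Dyson's rank in each weight and
decide when it is zero. Theorems \ref{main3} and \ref{main4} follow in Section 6.

\section{Proof of Theorem \ref{main1}}

We start with some standard facts on quasimodular forms \cite{KZ}, \cite[\S5]{Z}.
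Let
\[
G_{2k}(\tau):=-\frac{B_{2k}}{4k}+\sum_{n\ge1}\sigma_{2k-1}(n)q^n .
\]
The ring $\QM(N)=\bigoplus_k\QM_{2k}(N)$ of quasimodular forms on $\Gamma_0(N)$ is
the polynomial ring in $G_2$ over the ring of modular forms. The operator $\delta_q$
raises the weight by $2$. The derivation $\dd:=\frac12\,\partial/\partial G_2$ has
the modular forms as its kernel, and $\dd\delta_q-\delta_q\dd$ acts on
$\QM_{2k}(N)$ as multiplication by $-2k$. Also $G_2(d\tau)-G_2(\tau)/d\in\cM_2(d)$.

Let $N$ be even. Since
\begin{equation}\label{dP}
\delta_q\ov P=2\ov P\,\bigl(G_2(\tau)-G_2(2\tau)\bigr),
\end{equation}
the space $\ov P\cdot\QM(N)$ is stable under $\delta_q$. Put
$\dd(\ov Pf):=\ov P\,\dd f$, so that $\dd\delta_q\ov P=\frac12\ov P$. By induction
on $m$,
\begin{equation}\label{comm}
\dd\delta_q^mg=\delta_q^m\dd g-m\left(2k+m-\tfrac32\right)\delta_q^{m-1}g
\qquad\bigl(g\in\ov P\cdot\QM_{2k}(N)\bigr).
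\end{equation}

\begin{lemma}\label{direct}
If a finite sum $\sum_{k,m}\delta_q^mg_{k,m}$ with
$g_{k,m}\in\ov P\cdot\cM_{2k}(N)$ is zero, then every $g_{k,m}$ is zero.
\end{lemma}

\begin{proof}
Otherwise take the largest $m$ for which some $g_{k,m}\ne0$ and apply $\dd^m$. By
\eqref{comm} this kills the terms with fewer derivatives and sends
$\delta_q^mg_{k,m}$ to a nonzero multiple of $g_{k,m}$. But nonzero modular forms of
distinct weights are linearly independent.
\end{proof}

We also use the definition \eqref{xi} for series $\sum_{k\ge0}\phi_ku^{2k-3}$.

\begin{lemma}\label{EZlemma}
Let $\phi=\sum_{k\ge0}\phi_ku^{2k-h}$ with $h\in\{1,3\}$.
\begin{itemize}
\item[$(a)$] If for all $k$ the coefficient of $u^{2k-h}$ in
$e^{-2\beta G_2u^2}\phi$ is in $\ov P\cdot\cM_{2k}(N)$, then
$\xi_k^\beta(\phi)\in\ov P\cdot\cM_{2k}(N)$.
\item[$(b)$] If $h=1$ and
$\psi=\sum_{k\ge0}\psi_ku^{2k-3}:=(\partial_u^2+4\beta\delta_q)\phi$, then
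$\xi_k^\beta(\psi)=(2k-1)(2k-2)\,\xi_k^\beta(\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $w_{k,m-1}=m(2k-m-\frac32)w_{k,m}$. In $(a)$ we have
$\phi_k\in\ov P\cdot\QM_{2k}(N)$ and $\dd\phi_k=\beta\phi_{k-1}$, with
$\phi_{-1}=0$. By \eqref{comm},
\[
\dd\delta_q^m\phi_{k-m}=\beta\delta_q^m\phi_{k-m-1}
-m\left(2k-m-\tfrac32\right)\delta_q^{m-1}\phi_{k-m},
\]
so $\dd\,\xi_k^\beta(\phi)$ telescopes to $0$. In $(b)$ we have
$\psi_k=(2k-1)(2k-2)\phi_k+4\beta\delta_q\phi_{k-1}$. So the coefficient of
$w_{k,m}(\beta\delta_q)^m\phi_{k-m}$ in $\xi_k^\beta(\psi)$ is
\[
(2k-2m-1)(2k-2m-2)+4m\left(2k-m-\tfrac32\right)=(2k-1)(2k-2).\qedhere
\]
\end{proof}

We shall use the Jacobi theta function in the normalization
\begin{equation}\label{theta}
\Theta(u;\tau):=2\sinh(u/2)\frac{(e^uq;q)_\infty(e^{-u}q;q)_\infty}{(q;q)_\infty^2}
=u\exp\Biggl(-2\sum_{j\ge1}G_{2j}(\tau)\frac{u^{2j}}{(2j)!}\Biggr).
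\end{equation}
For integers $l,m$ it satisfies
$\Theta(u+2\pi i(l\tau+m);\tau)=(-1)^{l+m}q^{-l^2/2}e^{-lu}\Theta(u;\tau)$. If
$\tau'$ is the image of $\tau$ under a matrix in $\mathrm{SL}_2(\Z)$ with bottom row
$(c,s)$, and $J:=c\tau+s$, then
\begin{equation}\label{thetamod}
\Theta(u/J;\tau')=J^{-1}e^{cu^2/(4\pi iJ)}\Theta(u;\tau),\qquad
G_2(\tau')=J^2G_2(\tau)-\frac{cJ}{4\pi i}.
\end{equation}
The Lambert series for the crank \cite{G} and for the $M_d$-rank \cite[\S3]{JS} read
\begin{align}
\sC_d(u)&=\frac{\ov P}{\Theta(u;d\tau)}
=\ov P\sum_{n\in\Z}\frac{(-1)^nq^{dn^2/2}}{2\sinh(u/2+\pi idn\tau)},\label{CL}\\
\sR_d(u)&=\frac{\ov P}2\sum_{n\in\Z}(-1)^nq^{n^2}\coth(u/2+\pi idn\tau).\label{RL}
\end{align}
From $\coth(x/2)=\coth x+1/\sinh x$ we get
\begin{equation}\label{dup}
\sR_1(u)=\sR_2(2u)+\sC_2(2u),\qquad\text{and hence}\qquad
Y_{1,k}=2^{2k-1}(Y_{2,k}+X_{2,k}).
\end{equation}
Multiplying the first equation by $2\sinh u$ and comparing coefficients of $u^{2k}$
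gives \eqref{double}. Equation \eqref{dyson} follows from \eqref{dP} and
$\ov{C[d]}_2=2\ov P\,(G_2(d\tau)+\frac1{24})$.

Finally, we need the partial differential equation of Bringmann, Lovejoy, and Osburn
\cite{BLO2}, \cite[\S2]{BLO} (see also \cite{BZ}). Upon division by
$z^{3/2}(2\sinh(u/2))^3$, where $z=e^u$, it becomes
\begin{equation}\label{pde}
(\partial_u^2+4\delta_q)\sR_1=\ov P\,\Psi,\qquad
\Psi(u;\tau):=\frac{\Theta(2u;2\tau)}{\Theta(u;\tau)^4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Part $(i)$ follows from \eqref{theta}, \eqref{CL}, and Lemma \ref{EZlemma}$(a)$.

For $(ii)$, the identity $\coth(dx)=\frac1d\sum_{j\bmod d}\coth(x+\pi ij/d)$ and
\eqref{RL} give $\sR_d(u)=\frac1d\sum_{j\bmod d}\sR_1((u+2\pi ij)/d)$. By
\eqref{pde},
\begin{equation}\label{pded}
\left(\partial_u^2+\frac4{d^2}\delta_q\right)\sR_d=\ov P\,\Psi_d,\qquad
\Psi_d(u;\tau):=\frac1{d^3}\sum_{j\bmod d}\Psi\left(\frac{u+2\pi ij}d;\tau\right).
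\end{equation}
The function $\Psi$ has period $2\pi i$, and it satisfies
$\Psi(u+2\pi il\tau;\tau)=(-1)^lq^{l^2}e^{2lu}\Psi(u;\tau)$. For even $c$ we also
have $\Psi(u/J;\tau')=J^3e^{-cu^2/(2\pi iJ)}\Psi(u;\tau)$. Suppose that $N_d\mid c$.
Applying these two laws with $l=cj/d$ gives
\[
\Psi\left(\frac vJ+\frac{2\pi ij}d;\tau'\right)
=(-1)^{cj/d}e^{2\pi icsj^2/d^2}\,J^3e^{-cv^2/(2\pi iJ)}\,
\Psi\left(v+\frac{2\pi ijs}d;\tau\right).
\]
The first two factors on the right are both $1$ if $d\not\equiv2\pmod4$, and both
$(-1)^{jc/N_d}$ otherwise. Since $s$ is prime to $d$, summing over $j$ gives
\[
\Psi_d(u/J;\tau')=J^3e^{-cu^2/(2\pi id^2J)}\Psi_d(u;\tau).
\]
By \eqref{thetamod}, the coefficient of $u^{2k-3}$ in $e^{-2G_2u^2/d^2}\Psi_d$
transforms with weight $2k$ on $\Gamma_0(N_d)$. It is a power series in $q$ with
polynomially bounded coefficients, by \eqref{dP}, \eqref{pded}, and the expansion
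\[
\sR_d/\ov P=\tfrac12\coth(u/2)-2\sum_{n,m\ge1}(-1)^nq^{n^2+dnm}\sinh(mu).
\]
It therefore lies in $\cM_{2k}(N_d)$. Lemma \ref{EZlemma} now shows that
$(2k-1)(2k-2)Y_{d,k}\in\ov P\cdot\cM_{2k}(N_d)$.
\end{proof}

\section{Expansions at roots of unity}

Let $\omega=e^{2\pi ia/c}$, where $a$ and $c$ are coprime positive integers. Put
$2\pi i\tau=2\pi ia/c-t$, so that $q=\omega e^{-t}$ and $\delta_q=-d/dt$. All
expansions in this section are for $t\to0$, uniformly in each sector
$|\arg t|\le\theta<\pi/2$. By Cauchy's formula they may be differentiated term by
term. We write $O(t^\infty)$ for a function that is $O(|t|^L)$ for all $L$. The
transformation law of $\eta$ gives
\[
\ov P=K_\omega\,t^{1/2}e^{\alpha_c/t}\bigl(1+O(t^\infty)\bigr),\qquad
\alpha_c:=\begin{cases}\pi^2/(4c^2)&\text{if $c$ is odd},\\
0&\text{if $c$ is even},\end{cases}
\]
with a constant $K_\omega\ne0$.

Call a holomorphic function $f$ on $|q|<1$ \emph{admissible} if at each $\omega$ it
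has an asymptotic expansion
\[
f\sim K_\omega\,e^{\alpha_c/t}\bigl(t^{1/2}A(t)+B(t)\bigr),\qquad A,B\in\C((t)).
\]
We then put $\Pi_\omega f:=e^{\alpha_c/t}t^{1/2}A(t)$ and
$\Pi'_\omega f:=e^{\alpha_c/t}B(t)$. Both maps commute with $\delta_q$. The expansion
of a quasimodular form has only integral powers of $t$, and a cusp form is
$O(t^\infty)$. Hence
\begin{equation}\label{kill}
\Pi'_\omega=0\ \text{ on }\ \ov P\cdot\QM(N),\qquad
\Pi_\omega=0\ \text{ on }\ \ov P\cdot\cS_{2k}(N).
\end{equation}

\begin{lemma}\label{gauss}
Let $\alpha$, $\beta$, and $\Lambda_j$ be constants, and let
\[
\phi=t^{1/2}e^{(\alpha-\beta u^2)/t}\sum_{j\ge0}\Lambda_jt^{-2j}u^{2j-1}.
\]
Then
\[
\xi_k^\beta(\phi)=t^{1/2-2k}e^{\alpha/t}\sum_{m=0}^kw_{k,m}(\alpha\beta)^m\Lambda_{k-m}.
\]
\end{lemma}

\begin{proof}
Write $[y]_r:=y(y-1)\cdots(y-r+1)$. Fix $i\ge0$ and $j\le k$, and put $m=k-j$,
$\nu=2k-\frac52$, and $y=i+2j+m-\frac32$. Then
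\[
\xi_k^\beta\Bigl(t^{1/2-i-2j}e^{-\beta u^2/t}u^{2j-1}\Bigr)
=\frac{(-\beta)^m}{m!}\,t^{1/2-2k+m-i}\sum_{r=0}^m(-1)^r\binom mr\frac{[y]_r}{[\nu]_r}.
\]
By the Chu--Vandermonde identity the sum is $[\nu-y]_m/[\nu]_m$, and
$[\nu-y]_m=[m-1-i]_m=(-1)^m[i]_m$. So the right side equals
$w_{k,m}\beta^m[i]_m\,t^{1/2-2k+m-i}$. Multiply by $\Lambda_j\alpha^i/i!$ and sum
over $i$ and $j$.
\end{proof}

Define $\lambda_j$ by $\pi y/\sin\pi y=\sum_{j\ge0}\lambda_jy^{2j}$. Then
$\lambda_j=2\sum_{n\ge1}(-1)^{n-1}n^{-2j}$ for $j\ge1$, and
\begin{equation}\label{lam}
1=\lambda_0<\lambda_1<\lambda_2<\dots<2 .
\end{equation}
Let $\mathcal L_k$ be the $\C$-span of all the $X_{d,k}$ and $Y_{d,k}$ with $d\ge1$.

\begin{proposition}\label{values}
Every $f\in\mathcal L_k$ is admissible, and
$\Pi_\omega f=v_\omega(f)\,t^{1/2-2k}e^{\alpha_c/t}$ for a constant $v_\omega(f)$.
We have
\begin{align}
v_\omega(X_{d,k})&=\sum_{m=0}^kw_{k,m}\left(\frac{\alpha_c}{2d}\right)^m
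\frac{\lambda_{k-m}}{\lcm(c,d)^{2k-2m}},\label{vX}\\
v_\omega(Y_{d,k})&=\frac1{d^{2k}}\Biggl(w_{k,k}\alpha_c^k
-2\sum_{n\ge1,\ c\mid dn}(-1)^n\omega^{n^2}W(n)\Biggr),\label{vY}
\end{align}
where $W(n):=\sum_{m<k}w_{k,m}\alpha_c^mn^{2m-2k}$. Moreover,
$\Pi'_{-1}Y_{1,1}\in\sqrt\pi\,t^{-1}+\C[[t]]$.
\end{proposition}

\begin{proof}
Let $(\phi,\beta)$ be $(\sC_d,1/(2d))$ or $(\sR_d,1/d^2)$. By \eqref{CL} and
\eqref{RL},
\[
\phi/\ov P=\sum_{n\in\Z}e^{-\beta d^2n^2t}\,h_n(u-dnt),
\]
where $h_n(x)$ is, respectively,
\[
\frac{(-1)^ne^{\pi iadn^2/c}}{2\sinh(x/2+\pi iadn/c)}\qquad\text{or}\qquad
\frac{(-1)^n\omega^{n^2}}2\coth(x/2+\pi iadn/c).
\]
In both cases $h_n$ is periodic in $n$. Write $h_n(x)=\rho(n)/x+g_n(x)$ with $g_n$
holomorphic at $0$. Each derivative of $g_n$ is bounded on the double sector
$|\arg(\pm x)|\le\theta$. The residue $\rho(n)$ vanishes unless $c\mid dn$, that is,
unless $n=c'l$ with $l\in\Z$ and $c':=c/\gcd(c,d)$. For such $n$ we have
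$\rho(n)=(-1)^n\omega^{n^2}$ in the case of the rank. In the case of the crank, with
$d':=d/\gcd(c,d)$,
\[
\rho(n)=(-1)^{l(c'+ad'c'+ad')}=(-1)^l,
\]
because $c'$ and $ad'$ are coprime. In both cases $\rho(0)=1$.

For $k\ge1$ the coefficient of $u^{2k-1}$ in $\phi/\ov P$ is
\begin{equation}\label{split}
t^{-2k}H_k(t)+\frac1{(2k-1)!}\sum_{n\in\Z}e^{-\beta d^2n^2t}g_n^{(2k-1)}(-dnt),
\end{equation}
where $H_k(t):=-\sum_{n\ne0}\rho(n)(dn)^{-2k}e^{-\beta d^2n^2t}$. If $\chi$ is
periodic with mean value $\langle\chi\rangle$ and $r\ge0$, then Poisson summation
gives
\[
\sum_{n\in\Z}\chi(n)(nt)^re^{-\beta d^2n^2t}
=\langle\chi\rangle\int_{-\infty}^\infty(xt)^re^{-\beta d^2x^2t}\,dx+O(t^\infty).
\]
The integral is $0$ for odd $r$ and a multiple of $t^{(r-1)/2}$ for even $r$. Expand
$g_n^{(2k-1)}$ by Taylor's theorem. A remainder $O(|nt|^L)$ contributes
$O(|t|^{(L-1)/2})$ to the sum in \eqref{split}, so that sum has an expansion in
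$t^{-1/2}\C[[t]]$.

The case $r=0$ also gives
$H_0=1-\langle\rho\rangle\sqrt{\pi/(\beta d^2t)}+O(t^\infty)$. For $k\ge1$ the
function $H_k$ is continuous at $0$ and $H_k'=-\beta H_{k-1}$. Integrating, we find
\[
H_k=\sum_{m=0}^k\Lambda_{k-m}\frac{(-\beta t)^m}{m!}
+\mathrm{const}\cdot t^{k-1/2}+O(t^\infty),
\]
where $\Lambda_0:=1$ and $\Lambda_j:=-\sum_{n\ne0}\rho(n)(dn)^{-2j}$ for $j\ge1$.
Thus the coefficients of $\phi$ are admissible, and applying $\Pi_\omega$ to each of
them gives the series of Lemma \ref{gauss} with $\alpha=\alpha_c$. This proves
\eqref{vX} and \eqref{vY}.

For $\phi=\sR_1$ and $\omega=-1$ we have $\langle\rho\rangle=\frac12$, so
$H_1=\Lambda_1-t+\sqrt{\pi t}+O(t^\infty)$. Since $Y_{1,1}=\phi_1-2\delta_q\ov P$,
the last assertion follows from \eqref{split}.
\end{proof}

Next we separate the weights and the derivatives, by letting $\omega$ vary.

\begin{lemma}\label{separate}
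Let $f=\sum_{k,m}\delta_q^mf_{k,m}$ be a finite sum with $f_{k,m}\in\mathcal L_k$. If
$\Pi_\omega f=0$ for all $\omega$, then $v_\omega(f_{k,m})=0$ for all $k$, $m$, and
$\omega$.
\end{lemma}

\begin{proof}
Fix $\omega=e^{2\pi ia/c}$, and let $D>0$ be divisible by $2d^2$ for each $d$ that
occurs. For $j\ge0$ put $c_j:=c+jaD$, which is prime to $a$, and
$\omega_j:=e^{2\pi ia/c_j}$. The numbers $\alpha:=c_j^2\alpha_{c_j}$ and
$g:=\gcd(c_j,d)$ do not depend on $j$. For $n=c_jl/g$, neither does
\[
(-1)^n\omega_j^{n^2}=(-1)^{c_jl/g}e^{2\pi iac_jl^2/g^2}.
\]
By \eqref{vX} and \eqref{vY}, then, $z_{k,m}:=c_j^{2k}v_{\omega_j}(f_{k,m})$ is
independent of $j$. Substituting $t=s/c_j^2$ in $\Pi_{\omega_j}f=0$ gives
\[
\sum_{k,m}c_j^{2k+2m}\,z_{k,m}\left(-\frac d{ds}\right)^m
\bigl(s^{1/2-2k}e^{\alpha/s}\bigr)=0 .
\]
As this holds for all $j$, the terms with a given value $K$ of $k+m$ add up to zero.
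In the $m$th derivative above, the highest power of $s$ multiplying $e^{\alpha/s}$ is
$s^{1/2-2K+m}$, and its coefficient is not zero. These exponents are distinct, so
all $z_{k,m}$ vanish.
\end{proof}

\section{Proof of Theorem \ref{main2}}

For $k\ge1$ put
\begin{equation}\label{b}
b_k(y):=\sum_{m=0}^kb_{k,m}y^m,\qquad
b_{k,m}:=w_{k,m}\left(\frac{\pi^2}8\right)^m\frac{\lambda_{k-m}}{\lambda_k},\qquad
\kappa_k:=\frac{4^k}{4^k-2}.
\end{equation}
These are rational, since $\lambda_j=|(4^j-2)B_{2j}|\,\pi^{2j}/(2j)!$. The numbers
$w_{k,m}$ and $b_{k,m}$ are \emph{positive} for $m<k$, and for $m=k$ as well if
$k\ge2$.

On $\mathcal L_k$ write $\hat v_\omega:=c^{2k}v_\omega/\lambda_k$. By Proposition
\ref{values},
\begin{equation}\label{vhat}
\hat v_\omega(X_{d,k})=
\begin{cases}
d^{-2k}\gcd(c,d)^{2k}&\text{if $c$ is even},\\[2pt]
d^{-2k}\sum_{m=0}^kb_{k,m}\,d^m\gcd(c,d)^{2k-2m}&\text{if $c$ is odd},
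\end{cases}
\end{equation}
and the values of $\hat v_\omega$ on three particular functions are
\begin{equation}\label{three}
\begin{array}{c|ccc}
&X_{1,k}&X_{2,k}&Y_{1,k}\\ \hline
c\text{ even}&1&1&-\kappa_k\\
c\text{ odd}&b_k(1)&4^{-k}b_k(2)&b_k(2).
\end{array}
\end{equation}
For $k\ge2$ the first two columns are linearly independent, because
\begin{equation}\label{pos}
4^kb_k(1)-b_k(2)=\sum_{m=0}^k\bigl(4^k-2^m\bigr)b_{k,m}>0 .
\end{equation}

\begin{proposition}\label{large}
Let $k\ge1$ and let $f=\sum_d(x_dX_{d,k}+y_dY_{d,k})$ be a finite sum with
$x_d,y_d\in\C$. If $v_\omega(f)=0$ for all $\omega$, then $x_d=y_d=0$ for all
$d\ge3$.
\end{proposition}

\begin{proof}
We treat the ranks first. Put $y^*(r):=\sum_{r\mid d}y_dd^{-2k}$, the sum being over
$d$. If $y_d\ne0$ for some $d\ge3$, then $y^*$ is nonzero at the largest such $d$. So
there is a least $c\ge3$ with $y^*(c)\ne0$. Choose $a$ prime to $c$ for which
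$|\sin(2\pi a/c)|$ is as large as possible, and let $\omega=e^{2\pi ia/c}$. By
\eqref{vX} and \eqref{vY}, the equation $v_\omega(f)=v_{\bar\omega}(f)$ says that
\[
\sum_{n\ge1}(-1)^n\sin\left(\frac{2\pi an^2}c\right)W(n)\,
y^*\!\left(\frac c{\gcd(c,n)}\right)=0 .
\]
If $c/\gcd(c,n)\le2$, the sine vanishes. By the choice of $c$, therefore, only the
$n$ prime to $c$ contribute. We have $0<W(n)\le W(1)/n^2$. By the choice of $a$, the
$n$th term is at most $n^{-2}$ times the first in absolute value, and the first is
not zero. This is a contradiction, since $\sum_{n\ge2}n^{-2}<1$.

Thus $y_d=0$ for $d\ge3$. By \eqref{dup} we may assume that $y_2=0$, and by
\eqref{three} the value $\hat v_\omega(Y_{1,k})$ depends only on the parity of $c$.
Let $\mu$ be the M\"obius function and $J_s(r):=r^s\prod_{p\mid r}(1-p^{-s})$. For
$r>1$ we have $\sum_{c\mid r}\mu(r/c)=J_0(r)=0$ and
\[
\sum_{c\mid r}\mu(r/c)\gcd(c,d)^s=
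\begin{cases}J_s(r)&\text{if }r\mid d,\\0&\text{otherwise}.\end{cases}
\]
Write $\hat v(c)$ for $\hat v_\omega(f)$ with $\omega=e^{2\pi i/c}$, and suppose that
the largest $d$ with $x_d\ne0$ is some $r\ge3$.

If $4\mid r$, then $\mu(r/c)\ne0$ only for even $c$, and \eqref{vhat} gives
\[
0=\sum_{c\mid r}\mu(r/c)\,\hat v(c)=r^{-2k}J_{2k}(r)\,x_r ,
\]
a contradiction. Otherwise $r$ is $\ell$ or $2\ell$ with $\ell\ge3$ odd, and the only
multiples of $\ell$ that can occur in $f$ are $\ell$ and $2\ell$. Then
\begin{align*}
0&=\ell^{2k}\sum_{c\mid\ell}\mu(\ell/c)\,\hat v(2c)=J_{2k}(\ell)\,(x_\ell+x_{2\ell}),\\
0&=\ell^{2k}\sum_{c\mid\ell}\mu(\ell/c)\,\hat v(c)
=\sum_{m<k}b_{k,m}\,\ell^mJ_{2k-2m}(\ell)\bigl(x_\ell+2^{m-2k}x_{2\ell}\bigr).
\end{align*}
The first equation gives $x_{2\ell}=-x_\ell$. The right side of the second is then
$x_\ell$ times a sum of positive numbers. So $x_\ell=x_{2\ell}=0$, again a
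contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The functions lie in $\ov P\cdot\cW_k(N)$ by \eqref{dP}, \eqref{theta}, and
\eqref{CL}; for the moments this is the theorem of \cite{MS}. Suppose that
\[
\sum_{d\mid N}\sum_{j\ge1}p_{d,j}(\delta_q)\,\ov{C[d]}_{2j}+g=0,
\]
where the $p_{d,j}$ are polynomials and $g$ is a linear combination of the functions
$\delta_q^m(\ov Pf)$. By \eqref{kill}, every $\Pi_\omega$ annihilates the double sum.
Use \eqref{tri} to rewrite this sum in terms of $\ov P$ and the $X_{d,j}$ with
$j\ge1$, and apply Lemma \ref{separate}. Proposition \ref{large} shows that no
$X_{d,j}$ with $d\ge3$ occurs, and then \eqref{pos} shows that none with $j\ge2$
occurs. By triangularity, all $p_{d,j}$ other than $p_{1,1}$ and $p_{2,1}$ are zero.

By definition,
\[
\ov{C[d]}_2=2X_{d,1}+\left(\frac1{12}+\frac2d\,\delta_q\right)\ov P ,
\]
and so $X_{1,1}=X_{2,1}$ by \eqref{dyson}. Since $v_{-1}$ is nonzero on $X_{1,1}$ and
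on $\ov P$, Lemma \ref{separate} gives first $p_{1,1}+p_{2,1}=0$ and then
$2p_{1,1}+p_{2,1}=0$. So all $p_{d,j}$ vanish and $g=0$. By Lemma \ref{direct}, the
coefficients in $g$ vanish as well. This proves the independence.

Let $s=\sum_{d\mid N}\varphi(\gcd(d,N/d))$ be the number of cusps of $\Gamma_0(N)$.
The codimension of $\cS_{2j}(N)$ in $\cM_{2j}(N)$ is $1$ for $j=0$, is $s-1$ for
$j=1$, and is $s$ for $j\ge2$. Therefore
\[
\dim\cW_k(N)=\sum_{K=1}^k\sum_{j=0}^K\dim\cM_{2j}(N)
=\sum_{K=1}^k\Biggl(Ks+\sum_{j=1}^K\dim\cS_{2j}(N)\Biggr).
\]
The number of our functions is the same expression with $s$ replaced by the number
of divisors of $N$. The two agree exactly when $\gcd(d,N/d)\le2$ for all $d\mid N$,
that is, when no square larger than $4$ divides $N$.
\end{proof}

\section{Exact relations}

In terms of $X_{d,k}$ and $Y_{d,k}$ there is just one relation for Dyson's rank in
each weight, and it is explicit.

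\begin{proposition}\label{cusp}
For $k\ge2$ let
\[
\gamma_k:=\frac{(4^k+\kappa_k)\,b_k(2)}{4^kb_k(1)-b_k(2)},\qquad
F_k:=Y_{1,k}-\gamma_kX_{1,k}+(\gamma_k+\kappa_k)X_{2,k}.
\]
Then $F_k\in\ov P\cdot\cS_{2k}(2)$, and $F_k=0$ if and only if $k\le3$. For $k\ge4$
the functions $X_{1,k}$, $X_{2,k}$, $Y_{1,k}$ are linearly independent.
\end{proposition}

\begin{remark}
The formula gives $\gamma_2=\frac{192}{77}$, $\gamma_3=\frac{5376}{3565}$, and
$\gamma_4=\frac{2715648}{2125853}$. These agree with the coefficients of
$\ov M_{2k}(n)$ in the relations for $\ov N_{2k}(n)$ found by machine in
\cite[\S3]{BLO}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{cusp}]
By Theorem \ref{main1} we have $F_k/\ov P\in\cM_{2k}(2)$, and by \eqref{three} we
have $v_1(F_k)=v_{-1}(F_k)=0$. So $F_k/\ov P$ vanishes at $0$ and $\frac12$, which
represent the two cusps of $\Gamma_0(2)$. As $\cS_4(2)=\cS_6(2)=0$, we get
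$F_2=F_3=0$. By \eqref{pos}, any linear relation among $X_{1,k}$, $X_{2,k}$,
$Y_{1,k}$ is a multiple of $F_k=0$. It remains to show that $F_k\ne0$ for $k\ge4$,
and for this we compute the next term at the cusp $0$.

Let $q=e^{-t}$, and put
\[
Q:=e^{-2\pi^2/t},\qquad x:=\frac{\pi u}t,\qquad
\Omega:=\frac{\sqrt t}{2\sqrt\pi}\,e^{\pi^2/(4t)}.
\]
We expand in powers of $Q$ and write $\equiv$ for equality up to terms in
$Q^2,Q^3,\dots$. These expansions converge, and may be differentiated term by term.
The transformation laws of $\eta$ and $\Theta$ give $\ov P\equiv\Omega(1-Q)$ and
\[
\Theta(u;\tau)\equiv\frac t\pi e^{u^2/(2t)}\sin x,\qquad
\Theta(2u;2\tau)\equiv\frac{2t}\pi e^{u^2/t}\sin x\,\bigl(1+4Q\sin^2x\bigr).
\]
Consequently
\begin{align*}
\sC_1(u)&\equiv\Omega\,e^{-u^2/(2t)}\,\frac\pi t\,(1-Q)\csc x,\\
2\sC_2(2u)&\equiv\Omega\,e^{-u^2/t}\,\frac\pi t\,\bigl((1-Q)\csc x-4Q\sin x\bigr),\\
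\ov P\,\Psi&\equiv\Omega\,e^{-u^2/t}\,\frac{\pi^3}{t^3}\,
\bigl(2(1-Q)\csc^3x+8Q\csc x\bigr).
\end{align*}
For any function $g$ and constant $\alpha$, differentiation gives
\[
(\partial_u^2-4\partial_t)\Bigl(t^{-1/2}e^{(\alpha-u^2)/t}g(x)\Bigr)
=t^{-5/2}e^{(\alpha-u^2)/t}\bigl(\pi^2g''(x)+4\alpha g(x)\bigr).
\]
Take $g=\csc$, so that $g''=2\csc^3-\csc$, with $\alpha=\pi^2/4$ and with
$\alpha=-7\pi^2/4$. We find that
\[
\ov P\,\Psi\equiv(\partial_u^2+4\delta_q)\phi,\qquad
\phi:=\Omega\,e^{-u^2/t}\,\frac\pi t\,(1-Q)\csc x .
\]
By \eqref{pde} and Lemma \ref{EZlemma}$(b)$, we have $Y_{1,k}\equiv\xi_k^1(\phi)$ for
$k\ge2$. Also $4^kX_{2,k}=\xi_k^1(2\sC_2(2u))$. We now drop the subscript $k$ from
$b_k$, $b_{k,m}$, $\kappa_k$, and $\gamma_k$. Lemma \ref{gauss}, with the same two
values of $\alpha$, gives
\begin{align*}
X_{1,k}&\equiv\lambda_kt^{-2k}\Omega\,\bigl(b(1)-b(-7)Q\bigr),\\
Y_{1,k}&\equiv\lambda_kt^{-2k}\Omega\,\bigl(b(2)-b(-14)Q\bigr),\\
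4^kX_{2,k}&\equiv\lambda_kt^{-2k}\Omega\,
\bigl(b(2)-b(-14)Q+(-1)^k\varepsilon_kQ\bigr),
\end{align*}
where
\begin{equation}\label{eps}
\varepsilon_k:=\frac{4\pi^{2k}}{\lambda_k}\sum_{m=0}^{k-1}
\frac{w_{k,m}\,(7/4)^m}{(2k-2m-1)!}.
\end{equation}
The definition of $\gamma$ implies that
\[
1+\frac{\gamma+\kappa}{4^k}=\frac{\gamma\,b(1)}{b(2)},\qquad
\frac{\gamma+\kappa}{4^k}=\frac\gamma{b(2)}\cdot\frac{b(2)+\kappa b(1)}{4^k+\kappa}.
\]
Hence
\[
F_k\equiv\lambda_kt^{-2k}\Omega\,\frac\gamma{b(2)}\,(L_k-L_k')\,Q,
\]
with
\[
L_k:=b(2)b(-7)-b(1)b(-14),\qquad
L_k':=(-1)^{k-1}\varepsilon_k\,\frac{b(2)+\kappa b(1)}{4^k+\kappa}.
\]
Since $\gamma>0$, we have to show that $L_k\ne L_k'$.

For $4\le k\le8$ we evaluate the finite sums \eqref{b} and \eqref{eps}. They are
rational numbers, and we display them rounded.
\[
\begin{array}{c|rrrrr|rr}
k&b(1)&b(2)&b(-7)&b(-14)&\varepsilon_k&L_k&L_k'\\ \hline
4&1.254&1.588&0.393&4.031&447.13&-4.43&-4.96\\
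5&1.181&1.400&0.338&-0.302&223.08&0.83&0.56\\
6&1.140&1.302&0.421&0.221&72.94&0.30&-0.04\\
7&1.114&1.242&0.484&0.242&16.84&0.33&0.00\\
8&1.096&1.202&0.536&0.295&2.89&0.32&0.00
\end{array}
\]

Now let $k\ge9$ and $\nu=2k-\frac52$. We have $b_0=1$, and \eqref{lam} gives
\[
\frac3{10k}<b_1<\frac1{12},\qquad
\frac{b_{m+1}}{b_m}<\frac{\pi^2}{8(m+1)(\nu-m)}<\frac1{23}\quad(1\le m<k).
\]
For the last inequality, note that $(m+1)(\nu-m)$ is concave in $m$ and is at least
$29$ at $m=1$ and at $m=k-1$. It follows that $1<b(1)<b(2)<\frac65$ and $b(-7)>0$. In
the alternating sum
\[
b(-7)-b(-14)=\sum_{m=1}^k(-1)^{m-1}\bigl(14^m-7^m\bigr)b_m ,
\]
each term is less than $\frac{21}{23}$ times the preceding one in absolute value.
Therefore
\[
L_k>b(1)\bigl(b(-7)-b(-14)\bigr)>\frac{14}{23}\,b_1>\frac1{6k}.
\]
In \eqref{eps}, the ratio of the term of index $m+1$ to that of index $m$ is
\[
\frac72\cdot\frac{2k-2m-1}{\nu-m}\cdot\frac{k-1-m}{m+1}\le4\cdot\frac{k-1-m}{m+1},
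\]
since the middle factor is at most $(2k-1)/\nu<\frac87$. By the binomial theorem,
$\varepsilon_k\le4\pi^{2k}5^{k-1}/(2k-1)!$. Thus
\[
|L_k'|<\frac{3\cdot13^k}{(2k-1)!}<\frac1{6k}.
\]
Indeed, the middle expression is less than $10^{-4}$ at $k=9$, and it is multiplied
by $13/(2k(2k+1))$ when $k$ increases by $1$. So $L_k\ne L_k'$.
\end{proof}

\section{Proof of Theorems \ref{main3} and \ref{main4}}

We prove the independence first, since it is needed for the last assertion of
Theorem \ref{main3}.

\begin{proof}[Proof of the first assertion of Theorem \ref{main4}]
Suppose that there is a nontrivial relation among the listed sequences. Let $2K$ be
the largest order of a moment in it, counting $\ov p(n)$ as having order $0$. Pass to
generating functions and use \eqref{tri}. The relation takes the form
\begin{equation}\label{rel}
\sum_{k\le K}\sum_{m\ge0}\delta_q^mf_{k,m}=0,
\end{equation}
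where $f_{0,m}$ is a multiple of $\ov P$, and for $k\ge1$ the function $f_{k,m}$ is
given as a linear combination of the $X_{d,k}$ and of the $Y_{d,k}$ with $d\ne2$. The
coefficients in $f_{K,m}$ are $(2K)!$ times the coefficients of $n^m$ in the
polynomials multiplying the moments of order $2K$. So for some $m$ they are not all
zero.

By Lemma \ref{separate} and Proposition \ref{large}, all coefficients with $d\ge3$
and $k\ge1$ vanish. By Theorem \ref{main1}, the left side of \eqref{rel} is then
$p(\delta_q)Y_{1,1}$, for some polynomial $p$, plus an element of $\ov P\cdot\QM(2)$.
Applying $\Pi'_{-1}$ and using \eqref{kill}, we get
$p(-d/dt)\,\Pi'_{-1}Y_{1,1}=0$. If $p\ne0$, Proposition \ref{values} shows that this
series has a pole of order $\deg p+1$. Hence $p=0$.

Now every $f_{k,m}$ is in $\ov P\cdot\cM_{2k}(2)$, and so is zero by Lemma
\ref{direct}. In view of the moments excluded from the list, we obtain a nontrivial
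linear relation among
\[
\begin{cases}
X_{1,K},\ X_{2,K},\ Y_{1,K}&\text{if }K\ge4,\\
X_{1,K},\ X_{2,K}&\text{if }K=2,3,
\end{cases}
\]
or else $X_{1,K}=0$ with $K\le1$. The first case contradicts Proposition \ref{cusp},
the second contradicts \eqref{pos}, and the third is impossible because
$v_{-1}(X_{1,K})\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\sR_1=\sum_{j\ge0}r_ju^{2j-1}$, so that $r_0=\ov P$ and
$r_1=\frac12\ov R_2+\frac1{12}\ov P$. By \eqref{pde} and \eqref{theta},
$(2j-1)(2j-2)r_j+4\delta_qr_{j-1}$ lies in $\ov P\cdot\QM_{2j}(2)$. By induction, for
$j\ge1$ the function
\[
r_j-\frac{(-4\delta_q)^{j-1}}{2\,(2j-1)!}\,\ov R_2
\]
is $\ov P$ times a quasimodular form of weight at most $2j$. Multiplying $\sR_1$ by
$2\tanh(u/2)$, we see that
\[
\ov R_{2k}-A_k(\delta_q)\ov R_2\in\ov P\cdot\cW_k(2),
\]
with $A_k$ as in the statement. Here we have used that $\ov R_{2k}$ and $\ov R_2$
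have no constant term. Expanding in the basis of Theorem \ref{main2} gives
\eqref{exact}, with the stated degrees. The coefficients are rational because each
$\cS_{2j}(2)$ has a basis with rational Fourier coefficients.

For uniqueness, apply $\Pi'_{-1}$ to the difference of two such relations. Since
$\Pi'_{-1}\ov R_2=2\Pi'_{-1}Y_{1,1}$ has a pole, the two polynomials $A_k$ agree. The
other polynomials then agree by the independence in Theorem \ref{main2}.

If $f\in\cS_{2j}(2)$, then $(\ov Pf)^8$ is a cusp form of weight $16j-4$ on
$\Gamma_0(2)$, since $\ov P^{\,8}$ has weight $-4$ and its only pole is a simple one
at the cusp $0$. So $(\operatorname{Im}\tau)^{j-1/4}|\ov Pf|$ is bounded, and the
coefficients of $\ov Pf$ are $O(n^{j-1/4})$. This gives $E_k(n)=O(n^{k-1/4})$.

If $k\le3$, there are no nonzero cusp forms of weight at most $2k$ on $\Gamma_0(2)$,
so $E_k=0$. If $k\ge4$ and $E_k=0$, then eliminating $\ov{M2}_2(n)$ from
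\eqref{exact} by \eqref{dyson} contradicts the first assertion of Theorem
\ref{main4}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main4}]
Consider a relation valid for all large $n$. By subtracting $\C[n]$-multiples of
\eqref{double} we remove every $\ov{N2}_{2k}(n)$. Next we remove $\ov N_4(n)$ and
$\ov N_6(n)$ using \eqref{exact}, and finally $\ov{M2}_2(n)$ using \eqref{dyson}.
What remains involves only the listed sequences. After multiplication by a nonzero
polynomial vanishing at the finitely many exceptional $n$, it holds for all $n\ge0$.
By the first assertion, all its coefficients are zero.
\end{proof}

\end{document}
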